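# Dynamic Conflict-Free Colorings in Arbitrary Range Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much is lost when a conflict-free coloring (CF-coloring) has to be kept valid under insertions and deletions.

- We give a static-to-dynamic transformation for arbitrary range spaces. Whenever every set of $n$ objects has a CF-coloring with $n^{o(1)}$ colors, a CF-coloring with $n^{o(1)}$ colors can be maintained deterministically with $n^{o(1)}$ recolorings per update in the worst case. If the static bound is polylogarithmic, both dynamic bounds are $2^{O(\sqrt{\log n}\,\log\log n)}$.
- We prove that no such transformation has polylogarithmic overhead. There are range spaces with static bound $O(\log^4 n)$ in which every deterministic algorithm needs $2^{\Omega(\log^{1/6}n)}$ colors or that many amortized recolorings.
- For points with respect to axis-parallel rectangles we come within a factor $O(\log^2 n)$ of the optimal worst-case number of colors, using $O(\log^4 n)$ recolorings per update. This gives $n^{O(1/\log\log n)}$ colors, where the previous fully dynamic bound was $O(\sqrt n\log^2 n)$.

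## 1 Introduction

A client of a wireless network can communicate if one of the base stations in its reach uses a frequency that no other station in its reach uses. Even *et al.* [8] modeled this requirement as a coloring problem. In practice stations are added and removed, and retuning a running station is costly. One therefore wants few frequencies and also few changes per event.

A *range space* consists of a set of *objects* and a family of subsets of it, called *ranges*. A *trace* on a finite set $S$ of objects is a set $e\cap S$, where $e$ is a range. A coloring of $S$ is *conflict-free* if every non-empty trace contains some color exactly once. This covers the coloring of points with respect to regions. It also covers the coloring of regions with respect to points, where a range consists of all regions containing a given point.

The *Delaunay graph* $\mathrm{Del}(S)$ has vertex set $S$, and its edges are the traces of size two. We write
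$$k(n):=\max_{|S|\le n}\chi(\mathrm{Del}(S)).$$
A CF-coloring of $S$ is a proper coloring of $\mathrm{Del}(S)$, so some set of at most $n$ objects needs $k(n)$ colors even statically. Splitting $S$ into $c$ parts shows that $k(cn)\le c\,k(n)$ for every integer $c\geq 1$.

Static CF-colorings have been studied extensively; see Smorodinsky's survey [16]. Disks and pseudodisks need $O(\log n)$ colors, and axis-parallel rectangles need $O(\log^2 n)$ [8, 9]. For points with respect to axis-parallel rectangles, Keller [12] recently improved Chan's bound $O(n^{0.368})$ [7] to $n^{O(1/\log\log n)}$. Tomon [17] proved the lower bound $2^{\Omega(\sqrt{\log n})}$.

De Berg *et al.* [4] introduced the *fully dynamic* problem, in which objects are inserted and deleted and the algorithm may recolor objects after each update. They studied intervals and asked about higher dimensions. De Berg and Markovic [5] gave solutions for unit squares and for restricted families of rectangles. They also gave a general technique for insertions, which needs only a static *unimax* coloring, that is, one in which the maximum color of every trace is unique. Its extension to deletions assumes that the static coloring can be repaired after a deletion with few recolorings. They verified this assumption for points on monotone chains. This gave $O(\sqrt n\log^2 n)$ colors for points with respect to rectangles, with $O(\log n)$ recolorings per insertion and $O(1)$ per deletion.

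For graphs, a general transformation with logarithmic overhead is due to Barba *et al.* [2], but deleting a vertex of a graph never creates a conflict. In a range space one deletion can turn many large traces into Delaunay edges at once. This leaves the question of whether a good static bound alone suffices for handling deletions.

**Our contributions.** In Section 2 we reduce the dynamic problem to a deletion-only problem that we call *pruning*. We solve that problem for points with respect to rectangles, and obtain $O(k(n)\log^2 n)$ colors with $O(\log^4 n)$ recolorings per update (Theorem 5).

Section 3 contains the main result (Theorem 10). It bounds the number of colors and recolorings in every range space in terms of $k(n)$ alone. In particular, a range space has a fully dynamic solution with subpolynomially many colors and recolorings if and only if it has static CF-colorings with subpolynomially many colors.

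In Section 4 we show that a superpolylogarithmic loss is unavoidable in this generality (Theorem 14). Hence, for range spaces with polylogarithmic static colorings, the worst-case cost of being dynamic lies between $2^{\Omega(\log^{1/6}n)}$ and $2^{(\log n)^{1/2+o(1)}}$.

As in [5], we count recolorings and not running time. Our algorithms see only the traces on the current set. Logarithms are to base 2, and $\ell:=\lceil\log(n+1)\rceil$. We use the following standard inequalities.

- *Chernoff.* If $Y$ is a sum of independent $[0,1]$-valued variables and $R\ge 6\,\mathbb E Y$, then $\Pr[Y\ge R]\le 2^{-R}$.
- *McDiarmid* [14]. If $Y$ is a function of independent variables and changing the $i$-th one changes $Y$ by at most $c_i$, then $\Pr[Y\ge\mathbb EY+x]\le\exp(-2x^2/\sum c_i^2)$.
- *Matrix Hoeffding* [18, Theorem 1.3]. If $X_1,\dots,X_m$ are independent symmetric $N\times N$ matrices with mean zero and operator norm at most 2, then $\sum X_i$ has an eigenvalue of at least $x$ with probability at most $N\exp(-x^2/(32m))$.

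## 2 Dynamic CF-Colorings for Points with Respect to Rectangles

### 2.1 A Subroutine: From Pruning to Insertions and Deletions

This subsection applies to any range space. Suppose that the objects of a finite set $P$ are deleted one at a time, in an unknown order. A *$(K,\rho)$-pruning scheme* for $P$ consists of a fixed coloring $P\to\{1,\dots,K\}$ and a rule that *releases* at most $\rho$ objects after each deletion. Initially no object is released. We require the following at all times:

> Every non-empty trace on the surviving objects contains a released object or has a unique maximum color.

We turn pruning schemes into a dynamic algorithm by treating released objects as if they had just been inserted. The construction is a version of the logarithmic method [3]. The idea of introducing a new coloring in decreasing order of color comes from [5].

Assume for now that at most $n$ objects are ever present at once, and that every set of at most $n$ objects has a $(K,\rho)$-pruning scheme with $\rho\ge1$. Number the updates $1,2,\dots$, and regard a reinserted object as a new object. An object is *marked* at the time it is inserted and at each time it is released.

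For $0\le i\le\ell$, partition time into consecutive intervals of length $2^i$, the intervals of *level* $i$. At the end of each interval we create a *layer*, which is a set of objects with a pruning scheme and its own palette of $K$ colors. For $i<\ell$ the set consists of the present objects that were marked during the interval. For $i=\ell$ it consists of all present objects.

The *parent* of a layer of level $i<\ell$ is the layer of level $i+1$ whose interval contains its own. The parent of a layer of level $\ell$ is the next layer of level $\ell$. A layer whose interval ends later has higher *priority*, and ties are decided in favor of the higher level. An update is processed as follows.

1. If the update is a deletion, pass it to the scheme of every existing layer containing the object. Mark the inserted or released objects.
2. Create the layers whose intervals end now.
3. *Install* objects. A layer of level 0 installs all its objects at once. A layer of level $i\ge1$ installs its objects at an even rate during the $2^i$ updates after its creation, in decreasing order of color. After that the layer is *complete*.
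4. Discard every layer whose parent is complete.

Each present object wears its color from the layer of highest priority in which it is installed.

**Lemma 1.** *The coloring is conflict-free after every update. It uses $O(K\log n)$ colors, and an update causes $O(\rho\log^2 n)$ recolorings.*

*Proof.* A parent has higher priority than its child and contains all objects of the child that are still present. It is completed later than the child. Hence Step 4 recolors nothing, and the following invariant holds.

> A present object that was marked at time $\sigma$ lies in a complete, existing layer whose interval ends at time $\sigma$ or later.

Indeed, this is first true of the level-0 layer for time $\sigma$, and it passes to the parent whenever a layer is discarded. In particular, every present object has a color.

Let $e$ be a range containing a present object. Let $X$ be the layer of highest priority in which a present object of $e$ is installed. No present object of $e$ has been released by $X$. Such an object would have been marked after the interval of $X$ ended, so by the invariant it would be installed in a layer of higher priority.

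Therefore the present objects of $e$ in $X$ have a unique maximum color, attained by some object $v$. The order of installation ensures that $v$ is installed in $X$, and by the choice of $X$ it wears its color from $X$. Every other present object of $e$ wears a smaller color of that palette or a color of another palette.

A layer of level $i$ is discarded at most $3\cdot2^i$ updates after its creation. Thus four palettes per level suffice, and at most $\mu:=1+4(\ell+1)\rho$ objects are marked per update. A layer of level $i$ has at most $\mu2^i$ objects, and at most one layer per level is being installed at any time. So an update causes at most $(\ell+1)\mu$ installations, each of which recolors at most one object. ∎

**Theorem 2.** *Suppose every set of at most $n$ objects has a $(K(n),\rho(n))$-pruning scheme, where $K$ and $\rho\ge1$ are non-decreasing. Then a CF-coloring can be maintained under insertions and deletions with $O(K(8n+8)\log n)$ colors and $O(\rho(8n+8)\log^2 n)$ recolorings per update in the worst case. Here $n$ is the current number of objects.*

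*Proof.* We work in phases. A phase that starts with $n_0$ objects lasts $\max(1,\lceil n_0/2\rceil)$ updates. It creates an empty instance of the above structure with capacity $2n_0+2$, and all insertions go to this instance. After each update, up to two objects are deleted from the previous phase's instance and inserted into the new one. The old instance is then empty by the end of the phase.

The two instances use disjoint colors, so together they give a CF-coloring. During the phase we have $n_0\le 2n+1$, and the previous phase started with at most $2n_0+1$ objects. Hence both capacities are at most $8n+8$. ∎

We construct pruning schemes one color at a time. Call $I\subseteq S$ *guarded in $S$* if it comes with a rule that releases objects as $S$ undergoes deletions, starting with none released, such that the following holds at all times:

> Every trace on the survivors of $S$ that has at least two elements and lies inside $I$ contains a released object.

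The next lemma is a dynamic form of the peeling procedure of [8, 9].

**Lemma 3.** *Let $S_1=P$, let $I_i$ be guarded in $S_i$, let $S_{i+1}=S_i\setminus I_i$, and suppose $S_{K+1}=\emptyset$. Give color $i$ to $I_i$ and run all $K$ rules. If together they release at most $\rho$ objects per deletion, this is a $(K,\rho)$-pruning scheme for $P$.*

*Proof.* Let $i$ be the maximum color in a trace on the survivors of $P$. The objects of color $i$ in it form a trace on the survivors of $S_i$ that lies inside $I_i$. If there are at least two of them, then one has been released. ∎

### 2.2 Maintaining a CF-Coloring for Points with Respect to Rectangles

Now the objects are points in the plane and the ranges are axis-parallel rectangles. A sufficiently small perturbation of a finite point set preserves all its traces, so we may assume that all coordinates are distinct. Put $k:=k(n)$.

Let $S$ be a set of at most $n$ points. Build a balanced binary tree on $S$, ordered by $x$-coordinate, and give each internal node a vertical line separating its two subtrees. For each point $u$ and each internal node above $u$ we form two *lists* from the points lying strictly between the vertical line through $u$ and the line of the node. One list contains those above $u$, from bottom to top. The other contains those below $u$, from top to bottom. Each point has at most $2\ell$ lists.

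Process all lists in any order. The *witness* of a list is its first point that is so far the witness of fewer than $4\ell$ lists, if there is such a point. Let $A$ be the set of points that end up as the witness of fewer than $4\ell$ lists. There are at most $2\ell|S|$ lists, so $|A|\ge|S|/2$. (Setting aside overloaded points is an idea from Chan's dynamic convex hull structure [6].)

**Lemma 4.** *Every independent set $I$ of $\mathrm{Del}(A)$ is guarded in $S$ by the following rule: when $w$ is deleted, release every point of $I$ that has a list with witness $w$.*

*Proof.* Suppose that the surviving points in some rectangle all belong to $I$ and that there are at least two of them. Let $u,v$ be two of them that are consecutive in $x$-order. Their bounding box contains no other survivor. Since $uv$ is not an edge of $\mathrm{Del}(A)$, the box contains a third point $p\in A$.

The line of the lowest common ancestor of $u$ and $v$ separates them. Say that $p$ lies on the side of $u$. Then $p$ belongs to one of the two lists of $u$ at this node. The point $p$ was available when that list was processed, so the list has a witness $w$, which equals or precedes $p$. Thus $w$ lies in the box and differs from $u$ and $v$. It has therefore been deleted, and $u$ has been released. ∎

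**Theorem 5.** *A CF-coloring of points with respect to axis-parallel rectangles can be maintained with $O(k(n)\log^2 n)$ colors and $O(\log^4 n)$ recolorings per insertion or deletion in the worst case, where $n$ is the current number of points. In particular, $n^{O(1/\log\log n)}$ colors suffice.*

*Proof.* Let $|P|\le n$. We apply Lemma 3 with $4k\ell$ rounds. In round $i$, construct the witnesses and the set $A$ for $S_i$. Color $\mathrm{Del}(A)$ with $k$ colors, and let $I_i$ be one of the $k$ (possibly empty) classes, chosen uniformly at random. The expected number of points left at the end is at most $n(1-1/(2k))^{4k\ell}\le1/4$.

Fix a point $w$, and let $Y_i$ be the number of lists in round $i$ that belong to points of $I_i$ and have witness $w$. Then $0\le Y_i\le4\ell$, and the expectation of $Y_i$ given the earlier rounds is at most $4\ell/k$. Since $2^y\le1+y$ on $[0,1]$,
$$\mathbb E\,2^{\sum_iY_i/(4\ell)}\le(1+1/k)^{4k\ell}\le2^{6\ell}.$$
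So $\sum_iY_i>32\ell^2$ has probability at most $4^{-\ell}$, and the probability that this happens for some $w$ is at most $1/4$.

Hence some outcome is a $(4k\ell,32\ell^2)$-pruning scheme, and Theorem 2 applies. The last statement follows from Keller's bound $k(n)\le\exp(O(\log n/\log\log n))$ [12, Theorem 1.1]. ∎

## 3 A General Technique

We now construct pruning schemes in an arbitrary range space. Fix $n\ge4$ and put $k:=k(n)$. All sets of objects in this section have size at most $n$.

There are three steps. First we find colorings that separate all objects in every small trace. Then we find one large set in which no small batch of deletions creates many conflicts. Finally we turn this guarantee for batches into a worst-case release rule.

### 3.1 Separating the Objects in Small Traces

For $j\ge2$, let $G^j(S)$ be the graph on $S$ in which two objects are adjacent if they lie in a common trace on $S$ of size at most $j$. When Delaunay graphs are sparse, such graphs can be colored by a degeneracy argument; see Horev *et al.* [10]. Ours may be dense. We instead describe a dense subgraph by a small random sample, in the spirit of the fingerprints of Kleitman and Winston [13].

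**Lemma 6.** *Let $\lambda:=300jk\ell$. Then $\chi(G^j(S))\le\lambda^{O(\log(2+\log n/\log\lambda))}$.*

*Proof.* Write $G:=G^j(S)$. For every edge $uv$, fix a trace of size at most $j$ containing $u$ and $v$, and call its other elements the *witnesses* of $uv$. For any $X\subseteq S$, an edge of $G[X]$ with no witness in $X$ is an edge of $\mathrm{Del}(X)$.

▷ **Claim.** *If $G[V]$ has exactly $\Delta|V|$ edges and $\Delta\ge\lambda^{36}$, then some subset of $V$ of size at least $|V|/\lambda^2$ induces maximum degree less than $\Delta^{3/4}$.*

The claim implies the lemma. Starting from any non-empty $V\subseteq S$, after $r=O(\log(2+\log n/\log\lambda))$ applications the number of edges per vertex is below $\lambda^{36}$. Turán's theorem then gives an independent set of size at least $|V|/\lambda^{2r+37}$. Removing such sets repeatedly colors $G$ with $O(\ell\lambda^{2r+37})$ colors.

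*Proof of the claim.* Remove from $V$ every object that is a witness of more than $2j\Delta$ edges of $G[V]$. The remaining set $V'$ has size $N\ge|V|/2\ge\Delta$. From now on we consider only edges and witnesses inside $V'$. Let $d(w,x)$ be the number of edges at $x$ with witness $w$. Then $\sum_xd(w,x)\le4j\Delta$ for every $w$.

Let $T\subseteq V'$. If $v\in V'$ has exactly one neighbor $x$ in $T$, let $W_T(v)$ be the set of witnesses $w$ of $vx$ with $d(w,x)\le d(w,v)$. Otherwise let $W_T(v):=\emptyset$. Call $T$ *admissible* if $|T|\le\lambda^2N/\Delta^{3/4}$ and every object lies in at most $b:=16j\ell\sqrt\Delta$ of the sets $W_T(v)$.

*Choosing a sample.* Form $X\subseteq V'$ by taking each object independently with probability $1/\lambda$. Let $Y_T$ be the number of $v\in X$ for which $W_T(v)$ meets $X$. Since $v\notin W_T(v)$, we have $\mathbb EY_T\le jN/\lambda^2$.

Changing the membership of $w$ in $X$ changes $Y_T$ by at most $c_w:=1+|\{v:w\in W_T(v)\}|$. For admissible $T$,
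$$\sum_wc_w^2\le(b+1)(j+1)N\le\lambda^2\sqrt\Delta\,N .$$
By McDiarmid's inequality, $Y_T\ge2jN/\lambda^2$ has probability at most $\exp(-2N/(\lambda^6\sqrt\Delta))$. The number of admissible sets is at most
$$\exp(\lambda^3N/\Delta^{3/4})\le\exp(N/(\lambda^6\sqrt\Delta)),$$
and $N/(\lambda^6\sqrt\Delta)\ge\lambda^{12}$. Also $|X|\ge N/(2\lambda)$ with probability more than $1/2$, by Chebyshev's inequality. We can therefore fix $X$ with $|X|\ge N/(2\lambda)$ and
$$Y_T<\frac{2jN}{\lambda^2}=\frac{N}{150k\ell\lambda}\qquad\text{for all admissible }T.\tag{1}$$

Let $I$ be an independent set of $\mathrm{Del}(X)$ with $|I|\ge N/(2k\lambda)$. Every edge of $G[I]$ has a witness in $X$. Orient such an edge as $v\to x$, in such a way that it has a witness $w\in X$ with $d(w,x)\le d(w,v)$.

*Removing high degrees.* Start with $J:=I$ and $d:=n$. While $d\ge\Delta^{3/4}$, remove from $J$ all vertices of degree greater than $d/2$ in $G[J]$, and then halve $d$. There are at most $\ell$ rounds, and $G[J]$ has maximum degree at most $d$ at the start of each. If no round removes more than $|I|/(2\ell)$ vertices, the final set has size at least $|I|/2\ge|V|/\lambda^2$ and proves the claim.

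Otherwise we obtain $d\ge\Delta^{3/4}$ and $J\subseteq I$ such that $G[J]$ has maximum degree at most $d$ and at least $|I|d/(8\ell)$ edges. We show that this contradicts (1).

*Finding an admissible set that violates (1).* Form $T\subseteq J$ by taking each vertex independently with probability $1/(2d)$. Let $Y$ count the vertices $v\in J$ that have exactly one neighbor $x$ in $T$, with $v\to x$. Then $Y\le Y_T$. Each oriented edge contributes with probability at least $1/(4d)$, so $\mathbb EY\ge|I|/(32\ell)\ge N/(64k\ell\lambda)$. As $Y\le N$,
$$\Pr\Big[Y\ge\frac N{128k\ell\lambda}\Big]\ge\frac1{128k\ell\lambda}>\frac2{\lambda^2}.$$

It remains to show that $T$ is inadmissible with probability at most $2/\lambda^2$. By Markov's inequality, the size condition fails with probability at most $1/(2\lambda^2)$.

For the other condition, fix $w$. At most $4j\sqrt\Delta$ vertices $v$ have $d(w,v)>\sqrt\Delta$. If any other vertex $v$ has $w\in W_T(v)$, then its neighbor $x\in T$ satisfies $d(w,x)\le\sqrt\Delta$. The number of these vertices is therefore at most
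$$\sum_{x\in T:\ d(w,x)\le\sqrt\Delta}d(w,x).$$
This is a sum of independent terms in $[0,\sqrt\Delta]$ with mean at most $2j\Delta^{1/4}$. By Chernoff's inequality it exceeds $12j\ell\sqrt\Delta$ with probability at most $2^{-12j\ell}$. The union bound over $w$ gives $n2^{-12j\ell}\le n^{-11}\le\lambda^{-2}$, as required. ∎

### 3.2 Withstanding a Batch of Deletions

From now on $j:=3k\ell$, and $\kappa\ge\lambda$ is an integer that bounds the chromatic numbers in Lemma 6. Fix an integer $t\ge1$ and put
$$m:=\ell\,\lceil320\,j\kappa^tn^{2/t}\rceil^2,\qquad\Lambda:=m^2=\kappa^{O(t)}n^{8/t}.$$
Let $S$ be a set of $N\geq 1$ objects. Call $D\subseteq S$ *small* if $|D|\le N/\Lambda$, and write $G_D:=G^j(S\setminus D)$. If $D\subseteq D'$, then every edge of $G_D$ that avoids $D'$ is an edge of $G_{D'}$.

The union of the graphs $G_D$ may need many colors, but a few of them can be colored together once their sets $D$ are discarded. The next lemma extends this to all small $D$ at once, at the price of a small error. Products of $t$ colorings of sampled edges were used by Assadi *et al.* [1] for streaming. Here each sample is an entire matching, whose edges are not independent, and so we use a matrix inequality.

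**Lemma 7.** *There is a coloring of $S$ with $\kappa^t$ colors such that, for every small $D$, every matching of monochromatic edges of $G_D$ has at most $N/(64j\kappa^t)$ edges.*

*Proof.* Consider the following finite zero-sum game. One player picks a small $D$ and a matching $M$ in $G_D$. The other picks a coloring $\varphi:S\to\{1,\dots,\kappa\}$ and pays the number $f(\varphi,M)$ of monochromatic edges of $M$. We claim that the value of the game is at most $5N\sqrt{\ell/m}$.

Fix a mixed strategy of the first player. Let $A_M$ be the adjacency matrix of $M$, which has norm at most 1, and let $\bar A:=\mathbb EA_M$. Draw $m$ independent pairs $(D_i,M_i)$. Apply the matrix Hoeffding inequality to $X_i:=\bar A-A_{M_i}$ with $x=8\sqrt{m\ell}$. Since $Ne^{-2\ell}<1$, there is a sample for which all eigenvalues of $\bar A-\frac1m\sum_iA_{M_i}$ are at most $8\sqrt{\ell/m}$.

Let $D^*:=\bigcup_iD_i$, so that $|D^*|\le N/m$. Let $\varphi$ be proper on $G_{D^*}$ and arbitrary on $D^*$. Every monochromatic edge of $M_i$ meets $D^*$, so $f(\varphi,M_i)\le N/m$.

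If $z_1,\dots,z_\kappa$ are the indicator vectors of the color classes, then $f(\varphi,M)=\frac12\sum_cz_c^{\mathsf T}A_Mz_c$ and $\sum_c\|z_c\|^2=N$. Hence
$$\mathbb Ef(\varphi,M)\le N/m+4N\sqrt{\ell/m}\le5N\sqrt{\ell/m},$$
which proves the claim.

By the minimax theorem there is a distribution on colorings with the following property. If $p(uv)$ is the probability that $u$ and $v$ get the same color, then $\sum_{uv\in M}p(uv)\le5N\sqrt{\ell/m}$ for every move $(D,M)$.

Take the product of $t$ independent colorings from this distribution. A pair with $p(uv)\le n^{-2/t}$ is monochromatic in the product with probability at most $n^{-2}$, so in some outcome no such pair is monochromatic. In that outcome, every matching of monochromatic edges of $G_D$ has at most $5N\sqrt{\ell/m}\,n^{2/t}\le N/(64j\kappa^t)$ edges. ∎

Let $I\subseteq S$ and $D\subseteq S$. A *$D$-conflict* is a set $F\subseteq I$ with $|F|\ge2$ such that $F\subseteq e\cap S\subseteq F\cup D$ for some range $e$. We allow $F$ to meet $D$, so a $D$-conflict is also a $D'$-conflict for every $D'\supseteq D$. A *packing* is a family of pairwise disjoint conflicts, and its *weight* is the size of its union.

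**Lemma 8.** *There is a set $I\subseteq S$ with $|I|\ge N/(8\kappa^t)$ such that, for every small $D$, every packing of $D$-conflicts has weight at most $|I|/4$.*

*Proof.* We first deal with large traces. A shattered set has a complete Delaunay graph, so it has at most $k$ elements. By the Sauer–Shelah lemma there are at most $(n+1)^k$ traces on $S$.

Form $A\subseteq S$ by taking each object independently with probability $1/4$. For an integer $x>j$, consider the pairs $(D,\mathcal M)$ in which $|D|\le x/j$ and $\mathcal M$ is a family of disjoint traces on $S\setminus D$, each of size greater than $j$, with union of size $x$. Such a family has at most $x/j$ members, so the number of pairs is at most
$$(n+1)^{x/j}\big((n+1)^k+1\big)^{x/j}\le2^{(k+2)\ell x/j}\le2^x.$$
The union of a given family lies in $A$ with probability $4^{-x}$. The probability that this happens for any $x$ and any pair is thus at most $2^{-j}<1/7$. On the other hand, $\Pr[|A|\ge N/8]\ge1/7$, because $\mathbb E|A|=N/4$ and $|A|\le N$.

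So we can fix $A$ with $|A|\ge N/8$ such that, for every $D$, disjoint traces on $S\setminus D$ that have size greater than $j$ and lie in $A$ have total size at most $j|D|$. Let $I$ be the largest intersection of $A$ with a color class from Lemma 7.

Take a small $D$ and a packing of $D$-conflicts. For each member $F$, the set $F\setminus D$ is a trace on $S\setminus D$. We bound the total size of these traces in three cases.

- Members with $|F\setminus D|\le1$ meet $D$, so they contribute at most $|D|$.
- Each member with $2\le|F\setminus D|\le j$ contains a monochromatic edge of $G_D$. By Lemma 7 these members contribute at most $N/(64\kappa^t)$.
- Members with $|F\setminus D|>j$ contribute at most $j|D|$.

Adding $|D|$ for the objects in $D$, the weight is at most $(j+2)N/\Lambda+N/(64\kappa^t)\le N/(32\kappa^t)\le|I|/4$. ∎

### 3.3 A Fully-Dynamic Solution

Lemma 8 still allows a single deletion to create many conflicts. To obtain a worst-case bound, we release objects ahead of time on several time scales. The schedule follows the approach to expander pruning of Nanongkai *et al.* [15].

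**Lemma 9.** *The set $I$ of Lemma 8 has a subset $I'$ with $|I'|\ge|I|/2$ that is guarded in $S$ by a rule releasing at most $\Lambda\cdot2^{O(\sqrt{\log n})}$ objects per deletion.*

*Proof.* Let $D_\tau$ be the set of the first $\tau$ deleted objects. We *exclude* some objects at time 0 and let $I'$ be the rest of $I$. It suffices to ensure that at each time $\tau$ every $D_\tau$-conflict contains an excluded or released object. Indeed, a trace on $S\setminus D_\tau$ of size at least two inside $I'$ is a $D_\tau$-conflict.

Put $r:=2^{\lceil\sqrt\ell\rceil}$ and $B:=3r$. If $N<3B\Lambda$, exclude the union of a maximal packing of $\emptyset$-conflicts, and release everything after the first deletion.

Otherwise let $h\ge1$ be largest with $3B^h\le N/\Lambda$. Then $h\le\sqrt\ell$ and $N/B^h<3B\Lambda$. In addition to the releases described below, we release $\lceil N/B^h\rceil$ arbitrary new objects after each deletion. Everything is then released by time $B^h$, so only times $\tau<B^h$ matter.

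Put $w_i:=|I|/(4r^{h-i})$. For $1\le i\le h$ and each time $\tau$ divisible by $B^i$, we define a set $Z_i(\tau)$ with this property:

> $(P_i)$ For every $D'\subseteq S$ with $|D'|\le3B^i$, every packing of $(D_\tau\cup D')$-conflicts that avoid $Z_i(\tau)$ has weight at most $w_i$.

By Lemma 8 we may take $Z_h(0):=\emptyset$. Now let $0\le i<h$ and let $\tau$ be divisible by $B^i$. Let $\tau^*$ be the largest multiple of $B^{i+1}$ with $\tau^*+B^{i+1}\le\tau$, or $\tau^*:=0$ if $\tau<B^{i+1}$. In both cases $\tau-\tau^*<2B^{i+1}$.

For $i\ge1$, start from $Z_{i+1}(\tau^*)$. As long as $(P_i)$ fails, add the union of a violating packing. The sets $D'$ used in the first $r$ or fewer additions have total size at most $3rB^i=B^{i+1}$. Together with $D_\tau\setminus D_{\tau^*}$ they contain at most $3B^{i+1}$ objects. The added packings together form a single packing that avoids $Z_{i+1}(\tau^*)$, so by $(P_{i+1})$ its weight is at most $w_{i+1}=rw_i$.

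Each addition has weight greater than $w_i$. The process therefore stops after fewer than $r$ additions, and it adds at most $w_{i+1}$ objects. Call the result $Z_i(\tau)$. If $\tau=0$, exclude the added objects. Otherwise release them at an even rate during the next $B^i$ deletions. By downward induction on $i$, all of $Z_i(0)$ is excluded, and all of $Z_i(\tau)$ is excluded or released by time $\tau+B^i$.

For $i=0$, the set $Z_1(\tau^*)$ is thus already excluded or released. Take a maximal packing of $D_\tau$-conflicts that avoid it. By $(P_1)$ its weight is at most $w_1$. Release its union at once, or exclude it if $\tau=0$. By maximality, every $D_\tau$-conflict now contains an excluded or released object.

At most $w_1+\dots+w_h\le|I|/2$ objects are excluded. Scale $i$ releases at most $\lceil w_{i+1}/B^i\rceil$ objects per deletion, and
$$w_{i+1}/B^i=B\,3^{h-i-1}w_h/B^h\le3^{h+1}B^2\Lambda .$$
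Summing over the $h$ scales and adding $\lceil N/B^h\rceil$ gives the bound. ∎

This brings us to the main result.

**Theorem 10.** *Consider any range space, and for $n\ge4$ let*
$$\varepsilon:=\min\Big\{1,\ \frac{\log(k(n)\log n)}{\log n}\Big\}.$$
*A deterministic algorithm maintains a CF-coloring under insertions and deletions such that the number of colors and the worst-case number of recolorings per update are both*
$$n^{O\left(\sqrt{\varepsilon\log(2/\varepsilon)}\right)},$$
*where $n$ is the current number of objects. This is $n^{o(1)}$ if $k(n)=n^{o(1)}$, and it is $2^{O(\sqrt{\log n}\,\log\log n)}$ if $k(n)=\log^{O(1)}n$.*

*Proof.* By Lemmas 8 and 9, every non-empty set $S$ has a guarded subset of size at least $|S|/(16\kappa^t)$. Lemma 3 then gives every set of at most $n$ objects a $(K,\rho)$-pruning scheme with
$$K=O(\kappa^t\log n),\qquad\rho=\kappa^{O(t)}\,n^{8/t}\,2^{O(\sqrt{\log n})}.\tag{2}$$

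Let $F(n)$ be the least integer such that all sets of at most $n$ objects have $(F(n),F(n))$-pruning schemes. The function $F$ is non-decreasing, and $F(n)\le n$, which settles the case $\varepsilon=1$.

Otherwise put $\eta:=\varepsilon\log(2/\varepsilon)$. Since $\lambda=900k^2\ell^2=n^{\Theta(\varepsilon)}$, Lemma 6 gives $\kappa=n^{O(\eta)}$. Take $t:=\lceil\eta^{-1/2}\rceil$. As $\varepsilon\ge1/\log n$, every factor in (2) is $n^{O(\sqrt\eta)}$, and hence so is $F(n)$. Finally apply Theorem 2, using $k(8n+8)\le10k(n)$. ∎

**Application: Geometric Objects with Respect to Points.** The polylogarithmic case of Theorem 10 applies to disks, pseudodisks and unrestricted axis-parallel rectangles, by the static bounds of [8, 9]. No repair procedure for the static coloring is needed. We do not claim that the resulting bound is the best possible for these particular shapes.

## 4 A Lower Bound

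We now construct a range space with polylogarithmic static colorings in which polylogarithmic dynamic bounds are impossible. The notation of this section is independent of Section 3.

We start from a graph that has large chromatic number although its sparse subgraphs need few colors, and we replace each vertex by a cloud of objects. The ranges are designed so that an adversary can expose any chosen edge by deleting a tiny part of two clouds. However, no set of objects exposes many edges at the same object in a way that is hard to color.

### 4.1 The Construction

Let $K$ be a sufficiently large integer, and put
$$\gamma:=\lceil40\ln K\rceil,\quad q:=\gamma^2,\quad d:=\gamma^3,\quad s:=20d,\quad L:=K^3,\quad M:=(2L)^s.$$

The *base graph* has vertex set $\{-1,1\}^d$, and two vertices are adjacent if they agree in fewer than $q$ coordinates. The *type* of an edge is the first coordinate in which its ends differ, which is at most $q$.

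The base graph is not $K$-colorable. To see this, let $I$ contain at least a $1/K$ fraction of the cube. McDiarmid's inequality shows that the mean Hamming distance to $I$ is at most $\sqrt{(d\ln K)/2}$. A second application shows that some point of $-I$ has distance at most $\sqrt{2d\ln K}<q$ from $I$. Thus $I$ contains an edge.

For each base vertex $a$, the *cloud* $C_a$ is the set of leaves of a complete tree of depth $qs$. The $2L$ children of each internal node are labeled by the pairs $(\sigma,x)\in\{0,1\}\times\{1,\dots,L\}$, and $\sigma$ is called the *side* of the child. We identify a node with its set of leaves. An *$i$-cell* is a node of depth $is$, so each cloud has $M^i$ $i$-cells. The objects are the leaves of all clouds. Their number $n=2^dM^q$ satisfies $\log n=\Theta(\log^6K)$.

We make two independent random choices.

- Each base vertex $b$ gets a uniformly random word $\varphi(b)\in\{1,\dots,L\}^s$.
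- For $1\le i\le q$ we form a graph $\Gamma_i$ on the $i$-cells. For each base edge $ab$ of type $i$, each $i$-cell of $C_a$ is joined to each $i$-cell of $C_b$ independently with probability $8K^2/M^i$.

Let $\Gamma_i'$ be the graph on the $(i-1)$-cells in which two cells are joined if they contain $\Gamma_i$-adjacent cells.

**Lemma 11.** *The choices can be made so that the following hold.*

*(a) Let $J\subseteq\{1,\dots,s\}$ with $|J|\ge s/2$, and for $j\in J$ let $U_j$ be a set of at most $L/2$ values. Then at most $8L$ base vertices $b$ satisfy $\varphi(b)_j\in U_j$ for all $j\in J$.*

*(b) For every base edge $ab$ of type $i$, any $M^i/(2K)$ $i$-cells of $C_a$ and any $M^i/(2K)$ $i$-cells of $C_b$ are joined by an edge of $\Gamma_i$.*

*(c) Any set of at most $M^i/(8K^2)$ vertices of $\Gamma_i$ induces a graph that can be oriented with out-degrees at most $12\log n$. For $i\ge3$, the same holds for any set of at most $M^{i-2}/(8K^2)$ vertices of $\Gamma_i'$.*

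*Proof.* For (a), there are at most $2^{2Ls}$ choices of $J$ and the sets $U_j$. Each fails with probability at most $(2^d2^{-s/2})^{8L}\le2^{-3Ls}$.

For (b) and a given $i$, the failure probability is at most $4^d\,4^{M^i}e^{-2M^i}$, where $M^i\ge2^{20d}$.

For (c), both graphs have independent edges of probability at most $p$, where $1/p$ is the stated size bound. By Chernoff's inequality, a set of $y\le1/p$ vertices spans at least $6y\log n$ edges with probability at most $n^{-6y}$. There are at most $n^y$ such sets. If none of them spans that many edges, the induced graphs are $(12\log n)$-degenerate, which gives the orientations.

The total failure probability tends to zero as $K$ grows. ∎

Let $ab$ be a base edge of type $i$, let $u\in C_a$, and let $1\le j\le s$. Consider the ancestor of $u$ at depth $(i-1)s+j$, and let $\sigma$ be its side. The *block* $B_j(u,b)$ is the sibling of this ancestor with label $(1-\sigma,\varphi(b)_j)$. The ranges are the sets
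$$\{u,v\}\ \cup\ \bigcup_{j=1}^sB_j(u,b)\ \cup\ \bigcup_{j=1}^sB_j(v,a),\tag{3}$$
where $ab$ is a base edge of type $i$, $u\in C_a$, $v\in C_b$, and the $i$-cells of $u$ and $v$ are adjacent in $\Gamma_i$.

### 4.2 Static and Dynamic Colorings

**Lemma 12.** *Every set $S$ of objects has a CF-coloring with $O(\log^4n)$ colors.*

*Proof.* We color $S$ with $O(\log^3n)$ colors so that no trace of size at least two is monochromatic. This suffices. Repeatedly give the next color to a largest class and recolor the remainder in the same way. After $O(\log^4 n)$ rounds, every non-empty trace has a unique maximum color, as in Lemma 3.

*Thick and thin cells.* Call a node *rich* if, on each side, at least $L/2$ of its children meet $S$. An $i$-cell that meets $S$ is *thick* if at least $s/2$ of its $s$ nearest proper ancestors are rich, and *thin* otherwise.

At most three quarters of the children of a non-rich node meet $S$. A random descent from a root therefore ends in a thin $i$-cell with probability at most $(3/4)^{s/2}\le16^{-d}$. So there are at most $8^{-d}M^i\le M^i/(8K^2)$ thin $i$-cells in all. Orient $\Gamma_i$ on them using Lemma 11(c).

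For $i\ge3$, call $y\in S$ *$i$-lonely* if it is the only object of $S$ in its $(i-3)$-cell. At most $2^dM^{i-3}\le M^{i-2}/(8K^2)$ of the $(i-1)$-cells contain an $i$-lonely object. Orient $\Gamma_i'$ on these cells in the same way.

*Lists.* Give each $y\in S\cap C_a$ a list of base neighbors of $a$. For every $i$, the list contains:

1. if the $i$-cell of $y$ is thick, all $b$ such that $ab$ is an edge of type $i$ and all blocks $B_j(y,b)$ miss $S$;
2. if that cell is thin, the base vertices of its out-neighbors in $\Gamma_i$;
3. if $y$ is $i$-lonely, the base vertices of the out-neighbors of its $(i-1)$-cell in $\Gamma_i'$.

In item 1, each rich ancestor confines one letter of $\varphi(b)$ to at most $L/2$ values, so Lemma 11(a) applies. Every list therefore has at most $q(8L+24\log n)\le K^4$ entries.

We color these lists using random caps, as in Karger *et al.* [11]. A vector $g\in\{-1,1\}^d$ *serves* $y\in C_a$ if $\langle g,a\rangle\ge\sqrt d/2$ and $\langle g,b\rangle<\sqrt d/2$ for all $b$ in the list of $y$. For a uniformly random $g$, the first condition has probability at least $3/32$, by the Paley–Zygmund inequality and symmetry.

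If $b$ is adjacent to $a$, then $a+b$ has fewer than $q$ non-zero entries, each $\pm2$. Hence
$$\Pr[\langle g,a+b\rangle\ge\sqrt d]\le e^{-d/(8q)}\le K^{-5}.$$
So $g$ serves $y$ with probability at least $3/32-1/K\ge1/16$, and some $O(\log n)$ vectors together serve all of $S$. Assign to each $y$ one of them, $g(y)$, that serves it. If $z\in C_b$ and $b$ is in the list of $y$, then $g(y)\ne g(z)$.

*The coloring.* Fix a linear order on the objects. For $y\in S\cap C_a$, let $\alpha(y)$ be the least depth of a node in which $y$ is the first object of $S$. Let $\iota(y)$ be the least depth of a node in which $y$ is the only object of $S$. The color of $y$ consists of:

- $\alpha(y)$, $\iota(y)$ and $g(y)$;
- the side of the ancestor of $y$ at depth $\iota(y)$, if $\iota(y)>0$;
- the coordinates $a_r,a_{r+1},a_{r+2}$, where $r=\lceil\iota(y)/s\rceil$ and $a_0$ is omitted.

This uses $O(\log^3n)$ colors.

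Suppose that a range (3) has a monochromatic trace $T$ with $|T|\ge2$. No block contains two objects of $S$, since the first of them would have a smaller value of $\alpha$ than the others.

Next suppose that $T$ has two objects in $C_a$. One of them, $y$, lies in a block of some depth $\delta$, while the other, $y'$, equals $u$ or lies in a deeper block. Their ancestors at depth $\delta$ are siblings on opposite sides, and so $\iota(y)=\delta$. Then either $\iota(y')\ne\delta$ or the recorded sides differ, a contradiction. The same argument applies to $C_b$.

Thus $T=\{y,z\}$ with $y\in C_a$, $z\in C_b$ and $\iota(y)=\iota(z)=:\iota$. There are three cases.

- If $(i-3)s<\iota\le is$, the two colors record $a_i$ and $b_i$, which differ.
- If $\iota\le(i-3)s$, both objects are $i$-lonely. Their $(i-1)$-cells are those of $u$ and $v$, which are adjacent in $\Gamma_i'$. By item 3, $g(y)\ne g(z)$.
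- If $\iota>is$, neither object lies in a block, because an object alone in a block has $\iota\le is$. So $y=u$, $z=v$, and all blocks miss $S$. If one of the two $i$-cells is thick, item 1 gives $g(y)\ne g(z)$. If both are thin, item 2 does.

Each case contradicts the choice of $T$. ∎

**Lemma 13.** *A deterministic algorithm that never uses more than $K$ colors can be forced to perform at least $K$ recolorings per update, amortized.*

*Proof.* Insert all objects, and let $C:=M^q$ be the size of a cloud. Label each base vertex by a most frequent color of its cloud. The base graph is not $K$-colorable, so some edge $ab$, of type $i$ say, has the same label $c$ at both ends.

Delete every object of $C_a$ whose ancestor at depth $(i-1)s+j$ has label $(0,\varphi(b)_j)$ or $(1,\varphi(b)_j)$ for some $1\le j\le s$. Do the same in $C_b$ with $\varphi(a)$. This deletes at most $sC/L$ objects from each of the two clouds, and it empties all blocks of all ranges belonging to $ab$.

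Suppose the algorithm performs fewer than $C/(4K)$ recolorings during these deletions. Then each of the two clouds still has at least
$$C/K-sC/L-C/(4K)\ge C/(2K)$$
objects of color $c$. These occupy at least $M^i/(2K)$ of its $i$-cells. By Lemma 11(b), two such objects $u\in C_a$ and $v\in C_b$ lie in adjacent cells. Then $\{u,v\}$ is a monochromatic trace, which is impossible.

Now reinsert the deleted objects and repeat. Each round has at most $4sC/L$ updates and forces at least $C/(4K)$ recolorings. The ratio is at least $K^2/(16s)\ge2K$, so after enough rounds the average exceeds $K$ even when the initial insertions are counted. ∎

Since $\log n=\Theta(\log^6K)$, Lemmas 12 and 13 give the following.

**Theorem 14.** *For infinitely many $n$ there is a range space on $n$ objects in which every subset has a CF-coloring with $O(\log^4n)$ colors, but every deterministic fully dynamic algorithm needs $2^{\Omega(\log^{1/6}n)}$ colors or $2^{\Omega(\log^{1/6}n)}$ amortized recolorings per update. This holds even if the algorithm knows the range space in advance.*

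## 5 Concluding Remarks

We showed that subpolynomial static bounds for CF-coloring always carry over to the fully dynamic setting, while polylogarithmic bounds in general do not. For points with respect to rectangles, the static bound carries over up to logarithmic factors.

Three questions remain. First, our general upper and lower bounds have the form $2^{(\log n)^c}$ with $c=1/2+o(1)$ and $c=1/6$, and we do not know the right exponent. Second, the lower bound uses an abstract range space and an adversary who sees the coloring. It does not rule out polylogarithmic overhead for natural geometric classes, or for randomized algorithms against an oblivious adversary. Third, the algorithm of Section 3 colors graphs optimally and solves a game of exponential size. It would be interesting to make it efficient, given an efficient static coloring algorithm.
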